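\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\NN}{\mathsf N}
\newcommand{\MM}{\mathsf M}
\newcommand{\La}{\Lambda}
\newcommand{\lam}{\lambda}
\newcommand{\xcal}{\mathcal X}
\newcommand{\ycal}{\mathcal Y}
\newcommand{\zcal}{\mathcal Z}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\td}{td}

\title[$K$-inequalities and Variation of Skeletons]
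{$K$-inequalities and Variation of Skeletons: Toric Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A toric flip induces an embedding of derived categories, which appears on the mirror side as finitely many jumps in a variation of Lagrangian skeletons. The DK hypothesis of Bondal--Orlov and Kawamata predicts an embedding $D^b(Y)\hookrightarrow D^b(X)$ for every $K$-inequality $X\ge_K Y$. We show that this fails for smooth projective toric varieties, in every even dimension $n\ge 8$. We also show that Kawamata's conjecture on factoring $K$-inequalities into flips, flops and divisorial contractions fails for smooth projective toric varieties in every dimension $n\ge4$. The predicted embedding does exist after lifting the skeletons to a finite cover of the torus. The examples are built by slicing the staircases of two different windows.
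\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Jumps of Skeletons}
The canonical divisor measures the size of a birational model, and so does the derived category. For toric varieties the two can be compared one wall at a time. Suppose $\C^*$ acts on a vector space with weights of sum $\eta\ge0$. Zhou \cite{Zhou} joins the mirror skeletons of the two GIT quotients by slicing a single \emph{window skeleton}, built from the lattice points whose weight lies in a given window. As the slice moves, the category of sheaves jumps $\eta$ times, and each jump adds a copy of $\Vect$.

It is natural to hope that any two toric varieties with comparable canonical divisors are joined in this way, with every jump going in the same direction. We show that they are not. A jump raises the rank of the Euler form by one, so it changes the signature by at most one. We construct toric $K$-inequalities along which the signature changes by more than the rank does. This excludes every fully faithful functor, however it is constructed.

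\subsection{Setup and Results}
We work over $\C$, and all functors are exact and $\C$-linear. Let $X\dashrightarrow Y$ be a birational map of complete normal $\Q$-Gorenstein varieties, resolved by $p:Z\to X$ and $q:Z\to Y$. We write
\[ X\ge_K Y \quad\text{if}\quad p^*K_X-q^*K_Y \text{ is effective}, \]
where both canonical divisors are computed with the same rational form. For toric varieties, the birational map will always be the identity on the torus. There are two conjectures about smooth projective varieties with $X\ge_KY$.

\begin{itemize}
\item[(E)] \textbf{Embedding} (\cite[Conjecture 4.4]{BO}, \cite[Conjecture 1.2]{Kaw17}). There is a fully faithful functor $D^b(Y)\to D^b(X)$.
\item[(F)] \textbf{Factorization} (\cite[Conjecture 3.8]{Kaw17}). The birational map has a \emph{monotone factorization}
\[ X=X_0\ge_K X_1\ge_K\cdots\ge_K X_s=Y, \]
in which each step is an isomorphism, a divisorial contraction or a flip.
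\end{itemize}
In (F), a flip is a diagram $X_{j-1}\to \bar X\leftarrow X_j$ of small projective morphisms of relative Picard number one, so flops are included. The $X_j$ are normal and $\Q$-Gorenstein. We do not require them to be terminal, projective or toric.

Zhang and Zhang \cite{ZZ} recently disproved (E) for general smooth projective varieties. Toric varieties have supplied the main evidence for both conjectures, and our first two results say that both fail there too.

\begin{theo}\label{thm:main}
For every even $n\ge8$ there are smooth projective toric $n$-folds $X\ge_KY$ such that there is no fully faithful functor $D^b(Y)\to D^b(X)$. In fact, no linear map $K_0(Y)_\R\to K_0(X)_\R$ preserves the Euler form.
\end{theo}

\begin{theo}\label{thm:fact}
For every $n\ge4$ there are smooth projective toric $n$-folds $X\ge_KY$ such that $X\dashrightarrow Y$ has no monotone factorization.
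\end{theo}

What survives of (E) is a statement up to isogeny of the torus. It follows quickly from Kawamata's results. Let $\mu_m^n$ be the $m$-torsion subgroup of the torus.

\begin{theo}\label{thm:cover}
Let $X\ge_KY$ be smooth projective toric $n$-folds. For every sufficiently divisible $m$ there is a fully faithful functor $D^b([Y/\mu_m^n])\to D^b([X/\mu_m^n])$.
\end{theo}

Let $\La_X\subset T^*\T^n$ be the mirror skeleton of $X$. The coherent-constructible correspondence turns Theorems \ref{thm:main} and \ref{thm:cover} into the following statement about wrapped sheaves.

\begin{corollary}\label{cor:skel}
Let $X$ and $Y$ be as in Theorem \ref{thm:main}. There is no fully faithful functor $Sh^w(\T^n,\La_Y)\to Sh^w(\T^n,\La_X)$. In particular, no variation of skeletons leads from $\La_Y$ to $\La_X$ by equivalences and finitely many jumps that add semi-orthogonal factors. A fully faithful functor does exist after both skeletons are lifted to a suitable finite cover of $\T^n$.
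\end{corollary}

Theorems \ref{thm:main} and \ref{thm:fact} come from one construction, which realizes any non-negative binary form as the difference between two toric varieties. For a smooth complete toric variety $X$ with fan in $\NN_\R$, let $A_X:\NN_\R\to\R$ be linear on each cone and equal to $1$ at the primitive ray generators. Let $h_X(t)=\sum_p b_{2p}(X)t^p$. Given $X\ge_KY$, a homomorphism $\lam=(\lam_0,\lam_1):\NN\to\Z^2$ and $\ell\in\Z_{\ge0}^2$, put
\[ R(\ell)=\{v\in\NN \mid \lam(v)=\ell,\ \ A_X(v)\le \ell_0+\ell_1<A_Y(v)\}. \]
For $a\ge1$, let $E_a(t)=(1-t)^{a+1}\sum_{j\ge1}j^at^j$ be the Eulerian polynomial.

\begin{theo}\label{thm:real}
Let $d\ge1$, and let $P\in\Q[\lam_0,\lam_1]$ be homogeneous of degree $d+1$ and non-negative on $\R_{\ge0}^2$. Let $\NN=\Z^{d+3}$. There are a surjection $\lam:\NN\to\Z^2$, a constant $\kappa>0$, and for each large integer $S$ smooth projective toric varieties $X\ge_KY$ with fans in $\NN_\R$, such that $A_X\ge|\lam_0|+|\lam_1|$ and the following hold as $S\to\infty$.
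\begin{enumerate}
\item For each fixed non-zero $\ell\in\Z_{\ge0}^2$,
\[ \#R(\ell)=\kappa\, P(\ell)\,S^{2d+1}+O(S^{2d}). \]
\item If $P=\sum_{a=1}^{d}c_a\lam_0^{d+1-a}\lam_1^a$, so that $P$ vanishes on both axes, then coefficientwise
\[ h_X(t)-h_Y(t)=\kappa\, S^{2d+1}\sum_{a=1}^d c_aE_{d+1-a}(t)E_a(t)+O(S^{2d}). \]
\end{enumerate}
\end{theo}

We do not decide the toric case of (E) in dimensions $3$ to $7$ or in higher odd dimensions, nor the toric case of (F) in dimension $3$. Our results do not bear on the conjecture that $K$-equivalent varieties are derived equivalent.

\subsection{Related works}

\subsubsection{The DK hypothesis}
Kawamata proved (E) for toroidal flips and divisorial contractions \cite{Kaw05}, and more generally for toric morphisms. He also proved that toric $K$-equivalences factor into flops \cite{Kaw16}. He proved (F) when $K_Y$ is nef, assuming termination of a minimal model program \cite[Section 3]{Kaw17}. Our maps are neither morphisms, flips nor $K$-equivalences, so they lie outside the scope of these theorems.

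The counterexamples to (E) in \cite{ZZ} exist in every dimension at least three. As far as we know, no toric counterexample to (E) or to (F) was known. In the toric case neither exceptional objects nor ranks give an obstruction. Both categories have full exceptional collections \cite{Kaw06}. The collection on $X$ is at least as long as the one on $Y$, because its length is the normalized volume of $\{A_X\le1\}$.

\subsubsection{Windows and skeletons}
Window subcategories in variation of GIT are developed in \cite{BFK,HL}, and their translation to skeletons is due to Zhou \cite{Zhou}. Our argument resembles \cite{Zhou} in two ways. The first is that Proposition \ref{pp:sign} can be read in terms of jumps. The second is that we slice the configuration of lattice points of a window. For two weights of opposite sign this configuration is a staircase, as in Zhou's example with weights $(3,-1)$. We place the staircases in the fan instead of in the base of the skeleton, and we compare the slices of two windows that are far apart. Microlocal sheaf theory enters only in Corollary \ref{cor:skel}.

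\subsubsection{Non-convex polyhedra}
The region between $\{A_Y\le1\}$ and $\{A_X\le1\}$ need not be convex. Our regions are modelled on the polyhedra of Sch\"onhardt \cite{Sch} and Chazelle \cite{Cha}, which cannot be triangulated without new vertices. Chazelle's is squeezed between two families of lines close to a hyperbolic paraboloid. The sum in Theorem \ref{thm:real}(2) is a weighted $h^*$-polynomial, and it is observed in \cite{Bajo} that a non-negative weight can give negative coefficients. Our use of the signature is analogous to the use of Seifert form signatures to prove semicontinuity of the spectrum of a singularity \cite{BN}.

\subsection{Sketch of the Proof}
A system of $d$ lattice staircases defines a smooth projective toric $(d+2)$-fold $V$, and the function $A_V$ depends only on the endpoints of the staircases. A non-negative piecewise linear function $\psi$ on the fan of $V$ defines an iterated blow-up $V[\psi]$ of $V\times\P^1$. For two systems with the same endpoints, the inequality $\psi\ge\psi'$ gives $V[\psi]\ge_KV'[\psi']$.

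Take the staircase of a window for the weights $(1,-i)$, and slice it by a line $\lam_0x+\lam_1y=u$. If the window is moved by $S$, then the $x$-coordinate of the intersection point moves by
\[ S\,\frac{\lam_1}{i\lam_0+\lam_1} \]
up to a bounded error. These functions have different poles for $i=1,\dots,d$. By partial fractions, we can therefore make $\psi-\psi'$ close to $S\,P(\lam)/\prod_i(i\lam_0+\lam_1)$. This proves Theorem \ref{thm:real}.

It remains to choose $P$. A monotone factorization forces $\#R(1,0)\le\#R(1,1)$, which fails if $P$ vanishes at $(1,1)$ but not at $(1,0)$. An embedding forces $|h_X(-1)-h_Y(-1)|\le h_X(1)-h_Y(1)$, which fails if $P$ oscillates enough.

\subsection{Notation}

1. $\NN$ is a lattice of rank $n$ with dual $\MM$, and $\T^n=\MM_\R/\MM$. The standard basis of $\Z^d$ is $e_1,\dots,e_d$.

2. For $s\in\R$ we write $s^\pm=\max(\pm s,0)$. For $\lam\in\R^2$ we write $\lam^+=(\lam_0^+,\lam_1^+)$, and $\lam\ge0$ means $\lam=\lam^+$.

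3. $\dist$ is the distance in the $\ell^1$-norm.

4. The Euler form is $\chi(F,G)=\sum_i(-1)^i\dim\operatorname{Hom}(F,G[i])$.

5. The constants in $O(\cdot)$ may depend on $P$ and on the fixed lattice point or coefficient under discussion, but not on $S$.

\section{Examples}

The first example is a single wall-crossing, where nothing goes wrong. The other two are the lowest-dimensional cases of our construction.

\begin{example}
Let $X\dashrightarrow Y$ be a flip modelled on the $\C^*$-action with $a$ weights equal to $1$ and $b$ weights equal to $-1$, where $a>b$. It replaces $\P^{a-1}$ by $\P^{b-1}$, so
\[ h_X(t)-h_Y(t)=t^b+t^{b+1}+\dots+t^{a-1}. \]
There is one monomial for each of the $\eta=a-b$ jumps. In particular, the absolute value at $t=-1$ is at most the value at $t=1$.
\end{example}

\begin{example}
Take $d=1$ and $P=(\lam_0-\lam_1)^2$. Replace the two staircases by the lines $x-y=0$ and $x-y=S$ that they approximate. The line $\lam_0x+\lam_1y=u$ meets these at
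\[ x=\frac{u}{\lam_0+\lam_1},\qquad x'=\frac{u+S\lam_1}{\lam_0+\lam_1}. \]
Put $\psi=4\lam_0x+S(\lam_0+\lam_1)$ and $\psi'=4\lam_0x'$. Then
\[ \psi-\psi'=S\,\frac{(\lam_0-\lam_1)^2}{\lam_0+\lam_1}. \]
Over the strip $\lam_0+\lam_1=1$, $\lam\ge0$, the two graphs are ruled surfaces. They are far apart along the edges of the strip and touch along its middle line. So $X$ has many more divisors than $Y$, but there is too little room in the middle to contract them. This gives the fourfolds of Theorem \ref{thm:fact}.
\end{example}

\begin{example}
Take $d=5$ and $P=\lam_0\lam_1(\lam_0-2\lam_1)^2(2\lam_0-\lam_1)^2$. This form vanishes at $(1,2)$ and $(2,1)$ but not at $(1,1)$. Its coefficients are $(c_1,\dots,c_5)=(4,-20,33,-20,4)$, and
\[ 8E_1E_5-40E_2E_4+33E_3^2=t^2-8t^3+242t^4-8t^5+t^6. \]
The value is $228$ at $t=1$ and $260$ at $t=-1$. For the eightfolds given by Theorem \ref{thm:real}, the signature therefore changes by more than the rank.
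\end{example}

\section{Background}

\subsection{Toric varieties}
We refer to \cite{CLS} for toric geometry. The function $A_X$ is defined for every complete $\Q$-Gorenstein toric variety $X$, exactly as in the smooth case.

\begin{lemma}\label{lm:A}
\begin{enumerate}
\item $X\ge_KY$ if and only if $A_X\le A_Y$.
\item If $X$ is smooth and projective of dimension $n$, then
\[ h_X(t)=(1-t)^n\sum_{v\in\NN}t^{A_X(v)}. \]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $Z$ smooth and toric, and use the invariant volume form of the torus. Then $p^*K_X=-\sum_v A_X(v)D_v$, summed over the primitive ray generators of $Z$. The same holds for $Y$, and both functions are linear on the cones of $Z$.

(2) The lattice points in the relative interior of a cone $\sigma$ contribute $(t/(1-t))^{\dim\sigma}$ to the sum. So the right side equals $\sum_\sigma t^{\dim\sigma}(1-t)^{n-\dim\sigma}$. This is the $h$-polynomial of the fan, whose coefficients are the even Betti numbers \cite[Section 12.3]{CLS}.
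\end{proof}

A \emph{toric orbifold} $\xcal$ is given by a lattice, a projective simplicial fan, and a marked non-zero lattice vector on each ray. Let $A_\xcal$ be linear on each cone and equal to $1$ at the marked vectors. We use the toric case of a theorem of Kawamata.

\begin{theo}[{\cite[Theorem 4.2]{Kaw05}}]\label{thm:kaw}
Let $\xcal$ and $\ycal$ be toric orbifolds with the same lattice, and assume $A_\xcal\le A_\ycal$. Suppose that one of the following holds.
\begin{enumerate}
\item The two fans are equal.
\item The coarse spaces are related by a toric flip, or by a toric divisorial contraction in either direction, and the marked vectors agree on the common rays.
\end{enumerate}
Then there is a fully faithful functor $D^b(\ycal)\to D^b(\xcal)$.
\end{theo}

The coherent-constructible correspondence \cite{FLTZ,Kuw} is an equivalence
\begin{equation}\label{eq:ccc}
D^b(\xcal)\simeq Sh^w(\MM_\R/\MM,\La_\xcal).
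\end{equation}
Here $\La_\xcal$ is the union over all cones $\sigma$ of the sets
\[ \{\theta\in\MM_\R/\MM\mid\langle\theta,v\rangle\in\Z\text{ for all marked }v\in\sigma\}\times(-\sigma). \]

\subsection{Eulerian polynomials}
Define the tangent numbers by $\tan x=\sum_{a\text{ odd}}T_ax^a/a!$, so that $T_1,T_3,T_5,T_7=1,2,16,272$. We need the following classical facts (see \cite{Sta}). For $a\ge1$,
\begin{equation}\label{eq:euler}
E_a(1)=a!,\qquad E_a(-1)=\begin{cases}(-1)^{(a+1)/2}\,T_a & a\text{ odd},\\ 0& a\text{ even}.\end{cases}
\end{equation}
For odd $a$, the partial fraction expansion of the tangent gives
\begin{equation}\label{eq:tan}
T_a=2\,a!\,(2/\pi)^{a+1}\sum_{j\ge0}(2j+1)^{-a-1}\ \ge\ 2\,a!\,(2/\pi)^{a+1}.
\end{equation}

\section{Two Obstructions}

We derive one numerical consequence of (E) and one of (F).

\subsection{The signature of the Euler form}

\begin{proposition}\label{pp:sign}
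Let $X$ and $Y$ be smooth projective toric varieties of the same even dimension $n$. Suppose that some linear map $K_0(Y)_\R\to K_0(X)_\R$ preserves the Euler form, as is the case if there is a fully faithful functor $D^b(Y)\to D^b(X)$. Then
\[ |h_X(-1)-h_Y(-1)|\le h_X(1)-h_Y(1). \]
\end{proposition}
\begin{proof}
The Chern character identifies $K_0(X)_\R$ with $H^*(X,\R)$, which has dimension $h_X(1)$. Put $\alpha^\vee=(-1)^p\alpha$ for $\alpha\in H^{2p}$. For $s\in[0,1]$ consider the symmetric form
\[ B_s(\alpha,\beta)=\frac12\int_X(\alpha^\vee\beta+\beta^\vee\alpha)\sum_js^j\td_j(X). \]
By Riemann--Roch, $B_1$ is the symmetrization of the Euler form.

Let $\alpha\in H^{2p}$ and $\beta\in H^{2q}$. Then $B_s(\alpha,\beta)=0$ if $p+q>n$. If $p+q=n$, then $B_s(\alpha,\beta)=(-1)^p\int_X\alpha\beta$, because $n$ is even. By Poincar\'e duality every $B_s$ is non-degenerate, so $B_1$ and $B_0$ have the same signature.

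For $B_0$, the subspaces $H^{2p}\oplus H^{2n-2p}$ with $2p<n$ are hyperbolic orthogonal summands. Hence the signature of $B_0$ is $(-1)^{n/2}$ times the signature of the manifold $X$. By the Hodge index theorem \cite[Theorem 6.33]{Voi}, the latter is $\sum_{p,q}(-1)^ph^{p,q}(X)=h_X(-1)$. So the positive and negative indices of $B_1$ are
\[ \tfrac12\bigl(h_X(1)\pm(-1)^{n/2}h_X(-1)\bigr). \]
The same holds for $Y$. A map preserving the Euler form sends a definite subspace injectively to a definite subspace of the same sign. So each index for $Y$ is at most the corresponding index for $X$, which is the claim.
\end{proof}

\subsection{Lattice points along a monotone factorization}

The statement of (F) in \cite{Kaw17} allows an effective boundary on each $X_j$. These boundaries must vanish here, since every prime divisor of $X_j$ is a divisor on $X$, and $X$ carries no boundary.

\begin{lemma}\label{lm:step}
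Let $X=X_0\ge_K\dots\ge_KX_s=Y$ be a monotone factorization of a toric $K$-inequality. Then each $X_j$ is toric for the same torus. Put $A_j=A_{X_j}$. If $A_{j-1}\ne A_j$, then there is a complete fan $\Phi_j$, whose rays are rays of $X_{j-1}$, such that $A_{j-1}$ is convex and $A_j$ is concave on each cone of $\Phi_j$.
\end{lemma}
\begin{proof}
Suppose $X_{j-1}$ is toric. By Blanchard's lemma \cite[Proposition 4.2.1]{BSU}, the torus action descends along any proper birational morphism to a normal variety. So if the step is a morphism, then $X_j$ is toric. In this case let $\Phi_j$ be the fan of $X_{j-1}$. Both functions are linear on its cones.

Now let the step be a flip $X_{j-1}\to\bar X\leftarrow X_j$. We may replace $\bar X$ by its normalization, and then $\bar X$ is toric. Since $X_j\to\bar X$ is small and projective, $X_j=\operatorname{Proj}_{\bar X}\bigoplus_{m\ge0}\mathcal O(mD)$ for some Weil divisor $D$ on $\bar X$. We can take $D$ to be torus-invariant, so $X_j$ is toric.

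Let $\Phi_j$ be the fan of $\bar X$. The fans of $X_{j-1}$ and $X_j$ refine it without adding rays. Both relative Picard numbers are one, so on each side either $-K$ or $K$ is nef over $\bar X$. Thus each of $A_{j-1}$ and $A_j$ is either convex on all cones of $\Phi_j$ or concave on all of them.

Suppose $A_{j-1}$ is concave. Write a point as $v=\sum c_ww$ with $c_w\ge0$, where $w$ runs over the primitive generators of a cone of $X_j$. Then $A_{j-1}(v)\ge\sum c_w=A_j(v)$. Since $A_{j-1}\le A_j$, the two functions are equal. If $A_j$ is convex, the same argument with a cone of $X_{j-1}$ again gives equality. The remaining case is the one claimed.
\end{proof}

\begin{proposition}\label{pp:inj}
Let $X\ge_KY$ be smooth projective toric varieties, and let $\lam:\NN\to\Z^2$ be a surjection with $A_X\ge|\lam_0|+|\lam_1|$. If $X\dashrightarrow Y$ has a monotone factorization, then $\#R(1,0)\le\#R(1,1)$.
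\end{proposition}
\begin{proof}
We use the notation of Lemma \ref{lm:step}, so $A_X=A_0\le\dots\le A_s=A_Y$. Fix a total order on $\NN$.

Let $v\in R(1,0)$. Then $A_0(v)=1<A_s(v)$, so there is a unique $j$ with $A_{j-1}(v)=1<A_j(v)$. Call a primitive ray generator $w$ of $\Phi_j$ \emph{admissible for $v$} if $\lam_1(w)>0$ and some cone of $\Phi_j$ contains both $v$ and $w$. The cones containing $v$ cover a neighborhood of $v$, and $\lam_1$ takes positive values on this neighborhood. So admissible generators exist. Let $w$ be the first one.

We have $A_X(w)\le A_{j-1}(w)=1$, which forces $\lam(w)=(0,1)$. By convexity and concavity,
\[ A_{j-1}(v+w)\le A_{j-1}(v)+A_{j-1}(w)=2<A_j(v)+A_j(w)\le A_j(v+w). \]
Hence $v+w\in R(1,1)$.

We claim that $v\mapsto v+w$ is injective. Suppose $v+w=v'+w'$. The displayed inequality shows that this point determines $j$. The smallest cone of $\Phi_j$ containing it is a face of a cone containing $v$ and $w$, so it contains $v$ and $w$. Likewise it contains $v'$ and $w'$. Thus $w'$ is admissible for $v$, and $w$ is admissible for $v'$. It follows that $w=w'$, and then $v=v'$.
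\end{proof}

\section{The Window Staircases}

In this section we attach toric varieties to staircases, and then compare the staircases of two windows.

\subsection{The fan of a system of staircases}\label{ss:fan}
A \emph{staircase} is a path $\Gamma\subset\R^2$ from $(0,0)$ to a lattice point $(p,q)$, made of unit steps to the right or upward.

Let $\lam\ge0$ and $u\in\R$. Let $\bar u$ be the point of $[0,\lam_0p+\lam_1q]$ nearest to $u$. There is a point $(x,y)\in\Gamma$ with
\[ \lam_0x+\lam_1y=\bar u, \]
which we call a \emph{slice point} of $(u,\lam)$. Both $\lam_0x$ and $\lam_1y$ are non-decreasing along $\Gamma$, so both are determined by $(u,\lam)$. In particular $x$ is determined when $\lam_0>0$, and $y$ when $\lam_1>0$. Expressions of the form $\lam_0f(x)$ and $\lam_1f(y)$ are therefore well-defined functions of $(u,\lam)$.

The set $\R\times\R_{\ge0}^2$ is divided into the following cones:
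\begin{itemize}
\item for a step from $(x,y)$ to $(x+1,y)$, the cone spanned by $(x,1,0)$, $(x+1,1,0)$, $(y,0,1)$;
\item for a step from $(x,y)$ to $(x,y+1)$, the cone spanned by $(x,1,0)$, $(y,0,1)$, $(y+1,0,1)$;
\item the two \emph{end cones}, spanned by $(-1,0,0)$, $(0,1,0)$, $(0,0,1)$ and by $(1,0,0)$, $(p,1,0)$, $(q,0,1)$.
\end{itemize}
On each of these cones the functions $\lam_0x$, $\lam_1y$ and $|u-\bar u|$ are linear.

Now let $\Gamma=(\Gamma_1,\dots,\Gamma_d)$ be a system of staircases with endpoints $(p_i,q_i)$. For $(u,\lam)\in\R^d\times\R^2_{\ge0}$, let $(x_i,y_i)\in\Gamma_i$ be a slice point of $(u_i,\lam)$. We define a fan $\Sigma_\Gamma$ in $\R^d\times\R^2$ in three steps.

\begin{enumerate}
\item Over $\R^2_{\ge0}$, take the fiber product of the $d$ fans above. A maximal cone is a choice of a step or an end for each $i$. Let $I$ (resp.\ $J$) be the set of indices where a horizontal (resp.\ vertical) step is chosen. The cone is spanned by $Q_I\times\{(1,0)\}$, by $Q_J\times\{(0,1)\}$, and by one of $(\pm e_i,0,0)$ for each $i\notin I\cup J$. Here $Q_I,Q_J\subset\R^d$ are unit lattice cubes in the directions $I$ and $J$.
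\item Triangulate the cubes by the hyperplanes $x_i-x_j\in\Z$ and $y_i-y_j\in\Z$, and subdivide the cones accordingly.
\item Complete the fan by joining the cones in $\{\lam_0=0\}$ to $(0,-1,0)$, the cones in $\{\lam_1=0\}$ to $(0,0,-1)$, and the cones in $\{\lam=0\}$ to both.
\end{enumerate}
Let $V_\Gamma$ be the toric variety of $\Sigma_\Gamma$, with lattice $\Z^d\times\Z^2$. For $\lam\in\R^2$ define the box
\[ \square(\lam)=\prod_{i=1}^d\,[0,\ \lam_0^+p_i+\lam_1^+q_i]. \]

\begin{proposition}\label{pp:V}
The variety $V_\Gamma$ is smooth and projective, and
\[ A_{V_\Gamma}(u,\lam)=|\lam_0|+|\lam_1|+\dist(u,\square(\lam)). \]
In particular, $A_{V_\Gamma}$ depends only on the endpoints of the staircases.
\end{proposition}
\begin{proof}
The vertices of a maximal simplex of $Q_I$ can be ordered so that their consecutive differences are the vectors $e_i$, $i\in I$. The same holds for $Q_J$. So the $d+2$ generators of a maximal cone in step (2) span $\Z^d\times\Z^2$. Step (3) preserves smoothness. The right side of the formula is linear on each cone and equals $1$ at each generator, so it is $A_{V_\Gamma}$.

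For projectivity we construct a strictly convex function. Choose functions $\alpha_i,\beta_i$, affine between consecutive integers, such that $\alpha_i(x)+\beta_i(y)$ increases by $j$ along the $j$-th step of $\Gamma_i$. For $C>p_i+q_i$ put
\[ \varphi_i=\lam_0\alpha_i(x_i)+\lam_1\beta_i(y_i)+C|u_i-\bar u_i|. \]
This is a continuous function of $(u_i,\lam)$, linear on each cone of $\Gamma_i$. Its slopes in the $u_i$-direction on consecutive cones are $-C,1,2,\dots,p_i+q_i,C$. These increase, so $\sum_i\varphi_i$ is strictly convex on the fan of step (1).

Let $f$ be the function that agrees with $s\mapsto s^2$ on $\Z$ and is affine between consecutive integers. On each cone of step (1), the function
\[ \varphi_0=\sum_{i<j}\bigl(\lam_0f(x_i-x_j)+\lam_1f(y_i-y_j)\bigr) \]
is convex, and its domains of linearity are the cones of step (2). So for small $\epsilon>0$, the function $\varphi=\sum_{i\ge1}\varphi_i+\epsilon\varphi_0$ is strictly convex on the fan of step (2).

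Finally consider $\varphi(u,\lam^+)+C'(\lam_0^-+\lam_1^-)$. For large $C'$ it is strictly convex across the walls contained in $\{\lam_0\lam_1=0\}$. Across all other walls it inherits strict convexity from $\varphi$.
\end{proof}

\subsection{Blowing up along a piecewise linear function}
Let $V$ be a smooth projective toric variety. A \emph{height function} on $V$ is a function $\psi$ that is linear on each cone of $V$ and takes non-negative integer values at the primitive ray generators.

\begin{lemma}\label{lm:blow}
For every height function $\psi$ there is a smooth projective toric variety $V[\psi]$, an iterated blow-up of $V\times\P^1$, with
\[ A_{V[\psi]}(w,z)=A_V(w)+\dist\bigl(z,[0,\psi(w)]\bigr). \]
\end{lemma}
\begin{proof}
Let $e=(0,1)$ be the positive generator in the $z$-direction. We induct on the sum of the values of $\psi$ at the generators. We also prove that the maximal cones containing $e$ are the sets $\{w\in\sigma,\ z\ge\psi(w)\}$, where $\sigma$ is a maximal cone of $V$. Such a cone is spanned by $e$ and the vectors $(v,\psi(v))$ for the generators $v$ of $\sigma$. For $\psi=0$ take $V\times\P^1$.

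Suppose $V[\psi]$ is constructed. Let $v$ be a generator of $V$, and let $\psi_v$ be the height function equal to $1$ at $v$ and $0$ at the other generators. Blow up the codimension two stratum given by the cone on $e$ and $(v,\psi(v))$. This inserts the generator $(v,\psi(v)+1)$. For each $\sigma\ni v$, it cuts the cone above into the two pieces
\[ \psi(w)\le z\le(\psi+\psi_v)(w)\qquad\text{and}\qquad z\ge(\psi+\psi_v)(w), \]
and it changes no other maximal cone. The linear function $A_V(w)$ equals $1$ at all generators of the first piece. The linear function $A_V(w)+z-(\psi+\psi_v)(w)$ equals $1$ at all generators of the second. So the blow-up serves as $V[\psi+\psi_v]$.
\end{proof}

\begin{proposition}\label{pp:diff}
Let $V$ and $V'$ be smooth projective toric $(n-1)$-folds with the same lattice and with $A_V=A_{V'}$. Let $\psi$ and $\psi'$ be height functions on $V$ and $V'$ respectively, with $\psi\ge\psi'$ everywhere. Put $X=V[\psi]$ and $Y=V'[\psi']$. Then $X\ge_KY$, and
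\[ h_X(t)-h_Y(t)=(1-t)^n\sum_w\bigl(\psi(w)-\psi'(w)\bigr)\,t^{A_V(w)}, \]
where $w$ runs over the lattice of $V$.
\end{proposition}
\begin{proof}
Lemma \ref{lm:blow} gives $A_X\le A_Y$. For a lattice point $w$, the value $\psi(w)$ is a non-negative integer, and
\[ \sum_{z\in\Z}t^{\dist(z,[0,\psi(w)])}=\psi(w)+\frac{1+t}{1-t}. \]
The same holds for $\psi'$. Now apply Lemma \ref{lm:A}.
\end{proof}

\subsection{Moving the window}
Fix positive integers $i$, $S$ and $L$, and let $\mu(x,y)=x-iy$ be the weight map for the weights $(1,-i)$. A \emph{period} consists of $i$ steps to the right followed by one step upward.

\begin{definition}
The \emph{window staircase} $\Gamma_i$ consists of $L$ periods followed by $S$ steps to the right. The \emph{shifted window staircase} $\Gamma_i'$ consists of $S$ steps to the right followed by $L$ periods.
\end{definition}

Both staircases end at $(iL+S,L)$. The periodic part of $\Gamma_i$ runs through lattice points of weight in the window $\{0,\dots,i\}$. That of $\Gamma'_i$ uses the window $\{S,\dots,S+i\}$. The picture shows the case $i=2$, $S=4$, $L=3$, together with one slice.

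\begin{center}
\begin{tikzpicture}[scale=0.65]
\draw[very thin,gray!30] (0,0) grid (10,3);
\draw[very thick] (0,0)--(2,0)--(2,1)--(4,1)--(4,2)--(6,2)--(6,3)--(10,3);
\draw[very thick,blue,dashed] (0,0)--(6,0)--(6,1)--(8,1)--(8,2)--(10,2)--(10,3);
\draw[red] (3.2,3.3)--(6.8,-0.3);
\fill (4.5,2) circle (3pt); \fill[blue] (6,0.5) circle (3pt);
\node at (2.6,1.5) {$\Gamma_i$}; \node[blue] at (8.7,1.4) {$\Gamma_i'$};
\end{tikzpicture}
\end{center}

For non-zero $\lam\ge0$ put
\[ \theta_i(\lam)=\frac{\lam_1}{i\lam_0+\lam_1}\in[0,1]. \]

\begin{lemma}\label{lm:shift}
Let $\lam\ge0$ with $\lam_0>0$, and let $(x,y)\in\Gamma_i$ and $(x',y')\in\Gamma_i'$ be slice points of the same $(u,\lam)$. Then
\[ |x'-x-S\theta_i(\lam)|\le 2S+i. \]
If moreover $2S+i\le x\le iL$, then $|x'-x-S\theta_i(\lam)|\le i$.
\end{lemma}
\begin{proof}
Write $\mu=\mu(x,y)$ and $\mu'=\mu(x',y')$. The staircases have the same endpoint, so $\lam_0(x'-x)+\lam_1(y'-y)=0$. Hence $\lam_1(\mu'-\mu)=(i\lam_0+\lam_1)(x'-x)$, that is,
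\[ x'-x=\theta_i(\lam)\,(\mu'-\mu). \]
The weight lies in $[0,S+i]$ on both staircases. This gives the first estimate, and also $|x'-x|\le S+i$.

If $2S+i\le x\le iL$, then $x'\ge S$. So both points lie in the periodic parts, where $\mu\in[0,i]$ and $\mu'\in[S,S+i]$. Hence $|\mu'-\mu-S|\le i$.
\end{proof}

\section{Proof of Theorem \ref{thm:real}}

\subsection{The two varieties}
Put $D(\lam)=\prod_{i=1}^d(i\lam_0+\lam_1)$. Each of the $d+2$ rational functions
\[ \lam_0,\quad \lam_1,\quad \lam_0\theta_1,\ \dots,\ \lam_0\theta_d \]
is a form of degree $d+1$ divided by $D$. They are linearly independent, since only $\lam_0\theta_i$ has a pole along $i\lam_0+\lam_1=0$. The space of forms of degree $d+1$ has dimension $d+2$. So for some positive integer $\kappa$ there are integers $\delta_0,\delta_1,g_1,\dots,g_d$ with
\begin{equation}\label{eq:pf}
\frac{\kappa P}{D}=\delta_0\lam_0+\delta_1\lam_1-\sum_{i=1}^dg_i\lam_0\theta_i .
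\end{equation}
Evaluating at $(1,0)$ and $(0,1)$ shows that $\delta_0,\delta_1\ge0$.

Let $S$ be large and put $L=S^2$. Let $V=V_\Gamma$ and $V'=V_{\Gamma'}$, where $\Gamma=(\Gamma_1,\dots,\Gamma_d)$ and $\Gamma'=(\Gamma_1',\dots,\Gamma_d')$ are the window staircases and their shifts. By Proposition \ref{pp:V} we have $A_V=A_{V'}$.

We need a cut-off near the ends of the staircases. Let $b_i:\R\to[0,1]$ be affine between consecutive integers, equal to $0$ on $[2S+d+1,\ iL-1]$, and equal to $1$ outside the open interval $(2S+d,\ iL)$. Put
\[ \rho_i(x)=d+2S\,b_i(x). \]
Let $(x_i,y_i)\in\Gamma_i$ and $(x_i',y_i')\in\Gamma_i'$ be slice points of $(u_i,\lam)$. For $\lam_0>0$, Lemma \ref{lm:shift} gives
\begin{equation}\label{eq:err}
|x_i'-x_i-S\theta_i(\lam)|\le\rho_i(x_i).
\end{equation}

Choose an integer $C\ge\sum_i|g_i|(iL+S)$. For $\lam\ge0$ define
\begin{align*}
\psi(u,\lam)&=\lam_0\Bigl(C+\sum_ig_ix_i+\sum_i|g_i|\rho_i(x_i)\Bigr)+S(\delta_0\lam_0+\delta_1\lam_1),\\
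\psi'(u,\lam)&=\lam_0\Bigl(C+\sum_ig_ix_i'\Bigr).
\end{align*}
Extend both functions to all $\lam$ by replacing $\lam$ with $\lam^+$.

On a cone of $V$ over $\R^2_{\ge0}$, the function $\lam_0x_i$ is linear, and $x_i$ stays between two consecutive integers. So $\psi$ is linear on the cones of $V$, and likewise $\psi'$ is linear on the cones of $V'$. Their values at the generators are non-negative integers. Thus both are height functions.

\begin{lemma}\label{lm:approx}
For all $u$ and all non-zero $\lam\ge0$,
\[ 0\ \le\ \psi(u,\lam)-\psi'(u,\lam)-S\,\frac{\kappa P(\lam)}{D(\lam)}\ \le\ 2\lam_0\sum_i|g_i|\rho_i(x_i). \]
In particular, $\psi\ge\psi'$ everywhere.
\end{lemma}
\begin{proof}
By \eqref{eq:pf}, the middle expression equals
\[ \lam_0\sum_i\Bigl(|g_i|\rho_i(x_i)-g_i\bigl(x_i'-x_i-S\theta_i(\lam)\bigr)\Bigr). \]
This vanishes if $\lam_0=0$, and otherwise \eqref{eq:err} applies. The last claim holds because $P\ge0$ on the quadrant, and both functions vanish where $\lam^+=0$.
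\end{proof}

We set $X=V[\psi]$ and $Y=V'[\psi']$. These are smooth projective toric varieties with lattice $\NN=\Z^d\times\Z^2\times\Z$, and $\lam$ is the projection to $\Z^2$. Proposition \ref{pp:diff} gives $X\ge_KY$. Proposition \ref{pp:V} and Lemma \ref{lm:blow} give $A_X\ge|\lam_0|+|\lam_1|$.

\subsection{Counting lattice points}
For $\ell\in\Z^2$ and an integer $j\ge0$, put
\[ F_j(\ell)=\sum_{u\in\Z^d,\ \dist(u,\square(\ell))=j}\bigl(\psi(u,\ell)-\psi'(u,\ell)\bigr). \]

\begin{lemma}\label{lm:count}
For fixed $\ell$ we have $F_0(\ell)=\kappa P(\ell^+)S^{2d+1}+O(S^{2d})$. For fixed $\ell$ and $j\ge1$ we have $F_j(\ell)=O(S^{2d})$.
\end{lemma}
\begin{proof}
We have $F_j(\ell)=F_j(\ell^+)$ and $F_j(0)=0$, so we may assume $\ell\ge0$ and $\ell\ne0$. By Lemma \ref{lm:approx}, each summand is $O(S)$, uniformly in $u$.

The $i$-th side of $\square(\ell)$ has length $(i\ell_0+\ell_1)L+\ell_0S$. So for $j\ge1$ there are $O(L^{d-1})$ summands, and $F_j(\ell)=O(S^{2d-1})$.

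The box itself contains $D(\ell)L^d+O(SL^{d-1})$ lattice points. Call such a point \emph{bad} if $\ell_0>0$ and $b_i(x_i)\ne0$ for some $i$. For this $i$, the number $x_i$ is within $O(S)$ of $0$ or of $iL+S$. Since $x_i-iy_i\in[0,S+i]$, the slice point is within $O(S)$ of an end of $\Gamma_i$. So $u_i$ is within $O(S)$ of an end of the $i$-th side, and there are $O(SL^{d-1})$ bad points.

At every other point of the box, Lemma \ref{lm:approx} shows that the summand is $S\kappa P(\ell)/D(\ell)+O(1)$. Therefore
\[ F_0(\ell)=\kappa P(\ell)\,SL^d+O(L^d)+O(S^2L^{d-1}). \]
Since $L=S^2$, this is the claim.
\end{proof}

We now prove (1). Let $v=(u,\ell,z)\in\NN$ with $\ell\ge0$. By Proposition \ref{pp:V} and Lemma \ref{lm:blow}, we have $A_X(v)\le\ell_0+\ell_1$ if and only if $u\in\square(\ell)$ and $0\le z\le\psi(u,\ell)$. The same holds for $Y$ and $\psi'$. So $\#R(\ell)=F_0(\ell)$, and Lemma \ref{lm:count} gives (1).

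For (2), Proposition \ref{pp:diff} says that
\[ h_X(t)-h_Y(t)=(1-t)^{d+3}\sum_{\ell\in\Z^2}\sum_{j\ge0}F_j(\ell)\,t^{|\ell_0|+|\ell_1|+j}. \]
Each coefficient on the right involves a finite set of pairs $(\ell,j)$, and this set does not depend on $S$. By assumption, $P(\ell^+)=0$ unless $\ell_0,\ell_1\ge1$. So, up to $O(S^{2d})$ in each coefficient, the right side is $\kappa S^{2d+1}$ times
\[ (1-t)^{d+3}\sum_{a=1}^dc_a\sum_{\ell_0,\ell_1\ge1}\ell_0^{\,d+1-a}\ell_1^{\,a}\,t^{\ell_0+\ell_1}=\sum_{a=1}^dc_aE_{d+1-a}(t)E_a(t). \]
This proves Theorem \ref{thm:real}. \qed

\section{Proof of Theorem \ref{thm:fact}}
Let $d=n-3\ge1$, and apply Theorem \ref{thm:real} to
\[ P=(\lam_0-\lam_1)^2(\lam_0+\lam_1)^{d-1}. \]
Then $\#R(1,0)=\kappa S^{2d+1}+O(S^{2d})$, while $\#R(1,1)=O(S^{2d})$. For large $S$, Proposition \ref{pp:inj} shows that there is no monotone factorization. \qed

\section{Proof of Theorem \ref{thm:main}}
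Put $k=n-2$ and $d=k-1$, so that $k$ is even and $k\ge6$. We use the form
\[ P=\sum_{a=0}^kc_a\lam_0^{k-a}\lam_1^a,\qquad c_a=\binom ka-(-1)^a\binom{2k}{2a}. \]
By de Moivre's formula,
\[ P(\cos^2\phi,\sin^2\phi)=1-\cos2k\phi. \]
So $P\ge0$ on the quadrant. Since $k$ is even, $c_0=c_k=0$. Theorem \ref{thm:real}(2) gives smooth projective toric $n$-folds $X\ge_KY$ such that, as $S\to\infty$,
\[ \frac{h_X(t)-h_Y(t)}{\kappa S^{2d+1}}\ \longrightarrow\ H(t):=\sum_{a=1}^{k-1}c_aE_{k-a}(t)E_a(t). \]
All these polynomials have degree at most $n$, so their values at $t=\pm1$ converge too. By Proposition \ref{pp:sign}, the theorem follows for large $S$ from the next lemma.

\begin{lemma}
For every even $k\ge6$ we have $|H(-1)|>H(1)$.
\end{lemma}
\begin{proof}
By \eqref{eq:euler} and the beta integral,
\begin{align*}
H(1)&=\sum_ac_a\,(k-a)!\,a!=(k+1)!\int_0^1P(1-s,s)\,ds\\
&=(k+1)!\int_0^{\pi/2}(1-\cos2k\phi)\sin2\phi\,d\phi=\frac{k^2}{k-1}\,k!.
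\end{align*}
At $t=-1$ only odd $a$ contribute, and all these terms have the sign $(-1)^{(k+2)/2}$. So
\[ |H(-1)|=\sum_{a\text{ odd}}\left(\binom ka+\binom{2k}{2a}\right)T_{k-a}T_a. \]
The first three cases are as follows. For $k=10$ we keep only the term $a=5$.
\[
\begin{array}{c|r|l}
k& H(1)& |H(-1)|\\ \hline
6&5184&2\cdot72\cdot16+944\cdot4=6080\\
8&368640&2\cdot128\cdot272+2\cdot8064\cdot32=585728\\
10&40320000&{}\ge185008\cdot256=47362048
\end{array}
\]
Now let $k\ge12$. Using $\binom{2k}{2a}\ge\binom ka^2$ and \eqref{eq:tan}, we get
\[ |H(-1)|\ \ge\ 4\,k!\,(2/\pi)^{k+2}\sum_{a\text{ odd}}\binom ka=\frac{k!}{2}\,(4/\pi)^{k+2}. \]
Since $k^2/(k-1)<k+2$, it suffices to show that $(4/\pi)^{k+2}>2(k+2)$. For $k=12$ we have $(4/\pi)^{14}>1.27^{14}>28$. Increasing $k$ by $2$ multiplies the left side by more than $1.6$, and the right side by at most $8/7$.
\end{proof}

\section{Proof of Theorem \ref{thm:cover}}
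Let $Z$ be a smooth projective toric variety whose fan refines those of $X$ and $Y$. Let $m$ be divisible by the positive integers $A_X(v)$ and $A_Y(v)$ for every primitive ray generator $v$ of $Z$. We work with the lattice $\NN'=\frac1m\NN$.

The fan of $X$, marked with its original generators, defines the toric orbifold $\xcal=[X/\mu_m^n]$ with lattice $\NN'$. Likewise we get $\ycal=[Y/\mu_m^n]$. Let $\zcal_X$ and $\zcal_Y$ be given by the fan of $Z$, marked with the vectors $v/A_X(v)$ and $v/A_Y(v)$ respectively. These vectors lie in $\NN'$, and
\[ A_\xcal=A_{\zcal_X}=A_X\ \le\ A_Y=A_{\zcal_Y}=A_\ycal. \]
By Theorem \ref{thm:kaw}(1), $D^b(\zcal_Y)$ embeds in $D^b(\zcal_X)$.

Run the toric minimal model program over $X$ for the sum of the exceptional divisors of $Z\to X$ (see \cite{Reid} and \cite[Chapter 15]{CLS}). By the negativity lemma, it contracts all these divisors. As $X$ is $\Q$-factorial, it ends at $X$. Every intermediate fan refines the fan of $X$, and its rays are rays of $Z$. If we keep the markings $v/A_X(v)$, then every intermediate orbifold has the function $A_X$. So Theorem \ref{thm:kaw}(2) applies to each step, in either direction. The same argument works for $Z\to Y$. We obtain fully faithful functors
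\[ D^b(\ycal)\to D^b(\zcal_Y)\to D^b(\zcal_X)\to D^b(\xcal), \]
which proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{cor:skel}]
The non-existence statements follow from Theorem \ref{thm:main} and \eqref{eq:ccc}. The dual lattice of $\NN'$ is $m\MM$. So the skeletons of $\xcal$ and $\ycal$ are the preimages of $\La_X$ and $\La_Y$ under the covering $\MM_\R/m\MM\to\MM_\R/\MM$. The last statement then follows from Theorem \ref{thm:cover} and \eqref{eq:ccc}.
\end{proof}

\begin{thebibliography}{FLTZ11}

\bibitem[BDD+24]{Bajo} E. Bajo, R. Davis, J. A. De Loera, A. Garber, S. Garz\'on Mora, K. Jochemko and J. Yu, \emph{Weighted Ehrhart theory: extending Stanley's nonnegativity theorem}, Adv. Math. \textbf{444} (2024).

\bibitem[BFK19]{BFK} M. Ballard, D. Favero and L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019), 235--303.

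\bibitem[BN12]{BN} M. Borodzik and A. N\'emethi, \emph{Spectrum of plane curves via knot theory}, J. Lond. Math. Soc. \textbf{86} (2012), 87--110.

\bibitem[BO02]{BO} A. Bondal and D. Orlov, \emph{Derived categories of coherent sheaves}, Proceedings of the ICM (Beijing, 2002), Vol. II, 47--56.

\bibitem[BSU13]{BSU} M. Brion, P. Samuel and V. Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, Hindustan Book Agency, 2013.

\bibitem[Cha84]{Cha} B. Chazelle, \emph{Convex partitions of polyhedra: a lower bound and worst-case optimal algorithm}, SIAM J. Comput. \textbf{13} (1984), 488--507.

\bibitem[CLS11]{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, AMS, 2011.

\bibitem[FLTZ11]{FLTZ} B. Fang, C.-C. M. Liu, D. Treumann and E. Zaslow, \emph{A categorification of Morelli's theorem}, Invent. Math. \textbf{186} (2011), 79--114.

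\bibitem[HL15]{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015), 871--912.

\bibitem[Kaw05]{Kaw05} Y. Kawamata, \emph{Log crepant birational maps and derived categories}, J. Math. Sci. Univ. Tokyo \textbf{12} (2005), 211--231.

\bibitem[Kaw06]{Kaw06} Y. Kawamata, \emph{Derived categories of toric varieties}, Michigan Math. J. \textbf{54} (2006), 517--535.

\bibitem[Kaw16]{Kaw16} Y. Kawamata, \emph{Derived categories of toric varieties III}, Eur. J. Math. \textbf{2} (2016), 196--207.

\bibitem[Kaw17]{Kaw17} Y. Kawamata, \emph{Birational geometry and derived categories}, arXiv:1710.07370.

\bibitem[Kuw20]{Kuw} T. Kuwagaki, \emph{The nonequivariant coherent-constructible correspondence for toric stacks}, Duke Math. J. \textbf{169} (2020), 2125--2197.

\bibitem[Rei83]{Reid} M. Reid, \emph{Decomposition of toric morphisms}, Arithmetic and Geometry, Vol. II, Progr. Math. 36, Birkh\"auser, 1983, 395--418.

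\bibitem[Sch28]{Sch} E. Sch\"onhardt, \emph{\"Uber die Zerlegung von Dreieckspolyedern in Tetraeder}, Math. Ann. \textbf{98} (1928), 309--312.

\bibitem[Sta10]{Sta} R. Stanley, \emph{A survey of alternating permutations}, Contemp. Math. \textbf{531} (2010), 165--196.

\bibitem[Voi02]{Voi} C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\bibitem[Zho25]{Zhou} P. Zhou, \emph{Variation of GIT and variation of Lagrangian skeletons I: flip and flop}, Tunis. J. Math. \textbf{7} (2025), no.~1.

\bibitem[ZZ26]{ZZ} N. Zhang and S. Zhang, \emph{Counterexamples to the inequality part of the DK conjecture in every dimension at least three}, arXiv:2612.01502.

\end{thebibliography}

\end{document}
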